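\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}
\title[Decaying modes of fourth order operators]{Exponentially decaying modes and the inverse problem for fourth order differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scattering solutions of the operator $H=D^4+Dv_1D+v_0$ with super-exponentially decaying coefficients contain terms $e^{-k|x|}$, whose amplitudes form a $2\times2$ matrix $B$. A relation of Yafaev expresses the scattering matrix through $B$ wherever $B$ is invertible. We show that $B\equiv0$ exactly when $H$ is the square of a Schr\"odinger operator, and that $B$ determines both $v_0$ and $v_1$ if $\det B\not\equiv0$. For coefficients of Gaussian decay, in particular for compactly supported ones, we find all operators with degenerate $B$ and prove that $B$ determines $H$ if and only if $H$ is not a square.
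\end{abstract}
\maketitle

\section{Introduction}

{\bf 1.1.}
For a differential equation of the second order, scattering solutions reduce at infinity to plane waves. For an equation of the fourth order they also contain modes which decay exponentially away from the perturbation. These modes do not enter the definition of the scattering matrix. Yafaev \cite{Y} observed that their amplitudes are nevertheless tied to it, and suggested that this might be useful for the inverse problem. The purpose of the present paper is to find how much information these amplitudes contain.

\medskip
{\bf 1.2.}
Let $D=-id/dx$ and let
\begin{equation}\label{H}
H=D^4+Dv_1(x)D+v_0(x)
\end{equation}
act in $L_2(\R)$. We always assume that $v_0$, $v_1$ are real and
\begin{equation}\label{SE}
\omega(s):=\int_{-\infty}^\infty e^{s|x|}\big(|v_0(x)|+|v_1(x)|\big)dx<\infty\quad\text{for all } s>0.
\end{equation}
This is slightly weaker than the pointwise super-exponential decay required in \cite{Y}. If $k>0$ and $\lambda=k^4$ is not an eigenvalue of $H$, the equation
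\begin{equation}\label{eq}
(u'''-v_1u')'+v_0u=\lambda u
\end{equation}
has unique solutions $\psi_1,\psi_2$ with the following behavior, up to super-exponentially small terms:
\[
\begin{array}{c|c|c}
 &x\to-\infty&x\to+\infty\\ \hline
\psi_1& e^{ikx}+s_{21}e^{-ikx}+b_{21}e^{kx}& s_{11}e^{ikx}+b_{11}e^{-kx}\\
\psi_2& s_{22}e^{-ikx}+b_{22}e^{kx}& e^{-ikx}+s_{12}e^{ikx}+b_{12}e^{-kx}
\end{array}
\]
Here $S(k)=(s_{jl})$ is the scattering matrix, and $s_{11}=s_{22}$. Put $B(k)=(b_{jl})$. Theorem~4.8 of \cite{Y} states that
\begin{equation}\label{rel}
s_{11}\overline{b_{j1}}+s_{12}\overline{b_{j2}}=b_{j2},\qquad
s_{21}\overline{b_{j1}}+s_{22}\overline{b_{j2}}=b_{j1},\qquad j=1,2.
\end{equation}
These equations determine $S(k)$ if $\det B(k)\ne0$. The question of when this condition holds is not treated in \cite{Y}.

The condition can fail at all energies. Set $q=v_1/2$ and $L=D^2+q$. We call $H$ a {\it square} if $q$ and $q'$ are locally absolutely continuous and $v_0=q^2-q''$. Then $H=L^2$ and $B\equiv0$, while $S$ is the scattering matrix of $L$. We call $H$ a {\it square with a point interaction at $x_0$} if the same holds for $x\neq x_0$, the function $q$ is continuous at $x_0$, and $q'$ has a jump $c\ne0$ there. Then $H=L^2+c\delta(x-x_0)$, although its coefficients are integrable functions, and $B$ turns out to have rank one.

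Our main result, Theorem~\ref{main}, applies if
\begin{equation}\label{G}
\int_{-\infty}^\infty e^{ax^2}\big(|v_0(x)|+|v_1(x)|\big)dx<\infty\quad\text{for some } a>0.
\end{equation}
It states that {\it the matrix $B$, given on any bounded infinite set of energies, determines $S$, and even $v_0$ and $v_1$, if and only if $H$ is not a square}. No smoothness, smallness or spectral assumption is made, and no data on eigenvalues are needed. Moreover, under \eqref{G} the two families above are the only operators with $\det B\equiv0$.

Under \eqref{SE} alone we prove the following. The identity $B\equiv0$ characterizes squares (Theorem~\ref{sq}). Every other operator is determined by $B$ together with $s_{11}$, and by $B$ alone if $\det B\not\equiv0$ (Theorem~\ref{rk2}). The last condition holds, for example, if $v_1=0$ and $v_0\neq0$ changes sign finitely many times (Proposition~\ref{sign}). One case is left open: we do not know whether $B$ alone determines $H$ when $\det B\equiv0$, $B\not\equiv0$ and \eqref{G} fails.

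\medskip
{\bf 1.3.}
Earlier uniqueness theorems use different data. Iwasaki \cite{I} recovers $H$ from a reflection coefficient for $\lambda>0$ and a connection coefficient for $\lambda<0$, assuming that there are no eigenvalues and no other singularities. Beals, Deift and Tomei \cite{BDT} treat generic operators of any order, with data on several rays and additional discrete data. Badanin and Korotyaev \cite{BK} study the continuation of $S$ and the resonances for compactly supported coefficients. The fact that solutions of the Schr\"odinger equation solve \eqref{eq} for squares is well known. An explicit square with a point interaction, with power decay, appears in \cite[Example~6.4]{AP}.

In Section~2 we show that $S$ and $B$ together determine $H$. The high energy solutions and the Liouville argument used there are classical, see \cite{BDT}. Squares are characterized in Section~3. In Section~4 we glue the four entries of $B$ into one analytic function and apply to it the argument behind Hardy's uncertainty principle \cite{Ha}. Point interactions are studied in Section~5.

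\section{Solutions of the differential equation}

{\bf 2.1.}
Put $u^{[3]}=u'''-v_1u'$ and ${\bf u}=(u,u',u'',u^{[3]})^\top$. Equation \eqref{eq} is the system ${\bf u}'=(A+K(x)){\bf u}$, where the nonzero entries of $A$ and $K$ are
\[
A_{12}=A_{23}=A_{34}=1,\quad A_{41}=\lambda,\qquad K_{32}=v_1,\quad K_{41}=-v_0.
\]
By \eqref{SE}, the matrix $e^{-Ax}K(x)e^{Ax}$ is integrable with every exponential weight, locally uniformly in $\lambda\in\C$. Successive approximations give fundamental matrices $Y_\pm(x,\lambda)$ with $e^{-Ax}Y_\pm=I+O(e^{-s|x|})$ as $x\to\pm\infty$, for all $s$. They are entire in $\lambda$ and real for real $\lambda$, and $\det Y_\pm=1$.

Let ${\bf p}(\gamma)=(1,\gamma,\gamma^2,\gamma^3)^\top$, and let $f_\pm(x,\gamma)$ be the first component of $Y_\pm(x,\gamma^4){\bf p}(\gamma)$. This is the solution which equals $e^{\gamma x}$ up to super-exponentially small terms at $\pm\infty$. For $k\ne0$ and $\lambda=k^4$ we set
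\[
\gamma_1=-k,\quad\gamma_2=ik,\quad\gamma_3=-ik,\quad\gamma_4=k,\qquad f_j^\pm=f_\pm(\cdot,\gamma_j).
\]
Let $\Gamma=\diag(\gamma_j)$, let $P$ be the matrix with columns ${\bf p}(\gamma_j)$, and let $F_\pm=Y_\pm P$. The transfer matrix $T(k)$ is defined by $F_-=F_+T$.

For two solutions of \eqref{eq}, the bracket $[u,v]=u^{[3]}v-u''v'+u'v''-uv^{[3]}$ does not depend on $x$. Letting $x\to\pm\infty$, we find
\begin{equation}\label{br}
[f_j^\pm,f_l^\pm]=4\gamma_j^3\ \text{ if }\gamma_l=-\gamma_j,\qquad [f_j^\pm,f_l^\pm]=0\ \text{ otherwise}.
\end{equation}

In this notation
\begin{equation}\label{psi}
\begin{aligned}
\psi_1&=s_{11}f_2^++b_{11}f_1^+=f_2^-+s_{21}f_3^-+b_{21}f_4^-,\\
\psi_2&=f_3^++s_{12}f_2^++b_{12}f_1^+=s_{22}f_3^-+b_{22}f_4^-.
\end{aligned}
\end{equation}
For $k>0$, the existence and uniqueness of $\psi_1,\psi_2$ and the identities $\psi_2=s_{11}\bar\psi_1+s_{12}\bar\psi_2$, $\psi_1=s_{21}\bar\psi_1+s_{22}\bar\psi_2$ are proved in \cite[subs.~4.1, 4.2]{Y} for all $v_j\in L_1$. Comparing the coefficients at $f_1^+$ and $f_4^-$, we get \eqref{rel} under assumption \eqref{SE}.

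Equalities \eqref{psi} are linear systems for $s_{jl}$, $b_{jl}$ whose coefficients are entire in $k$. They are uniquely solvable if $f_1^+,f_2^+,f_3^-,f_4^-$ are independent, which is so for large $k>0$ by Lemma~\ref{birk} below. Hence $S$ and $B$ extend to meromorphic functions of $k\in\C$. In particular, they are determined by their values on any bounded infinite set.

Put $\beta_{jl}=k^3b_{jl}$. On the ray $\arg k=\pi/4$ the number $\lambda$ is real, and complex conjugation interchanges $f_1^\pm$ with $f_2^\pm$ and $f_3^\pm$ with $f_4^\pm$. We compute each of the brackets $[\psi_2,\bar\psi_2]$, $[\psi_1,\bar\psi_1]$, $[\psi_1,\bar\psi_2]$ in two ways by \eqref{br} and \eqref{psi}. Since $\bar k^3=ik^3$, this shows that on the ray $\beta_{12}$, $\beta_{21}$ are real and $\beta_{11}=\overline{\beta_{22}}$. By analytic continuation,
\begin{equation}\label{sym}
\beta_{12}(i\bar k)=\overline{\beta_{12}(k)},\qquad\beta_{21}(i\bar k)=\overline{\beta_{21}(k)},\qquad\beta_{11}(i\bar k)=\overline{\beta_{22}(k)}.
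\end{equation}

\medskip
{\bf 2.2.}
Let $\Sigma=\{k:0\le\arg k\le\pi/4,\ |k|\ge R\}$, where $R$ is large. In $\Sigma$ we have $\Re\gamma_1\le\Re\gamma_2\le\Re\gamma_3\le\Re\gamma_4$.

\begin{lemma}\label{birk}
For $k\in\Sigma$ there is a fundamental matrix $\Phi=PM(x)e^{\Gamma x}$ with $M=I+O(|k|^{-1})$ uniformly in $x$, such that $\Phi=F_+U=F_-V$. Here $U$ is upper triangular with $U_{jj}=1$, $V$ is lower triangular, and
\begin{equation}\label{UV}
|U_{lj}-\delta_{lj}|+|V_{lj}-\delta_{lj}|\le C|k|^{-1}\omega(|\Re(\gamma_j-\gamma_l)|).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $Q=P^{-1}KP$ satisfies $|Q|\le C|k|^{-1}(|v_0|+|v_1|)$. The equation for $M$ is $M'=\Gamma M-M\Gamma+QM$. It follows from the integral equations
\begin{align*}
M_{lj}(x)&=\int_{-\infty}^xe^{(\gamma_l-\gamma_j)(x-y)}(QM)_{lj}(y)\,dy,&&l<j,\\
M_{lj}(x)&=\delta_{lj}-\int_x^\infty e^{(\gamma_l-\gamma_j)(x-y)}(QM)_{lj}(y)\,dy,&&l\ge j.
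\end{align*}
All the exponentials are bounded by $1$. So for large $R$ these equations have a bounded solution $M=I+O(|k|^{-1})$. The matrices $U$ and $V$ are the limits of $e^{-\Gamma x}Me^{\Gamma x}$ at $+\infty$ and $-\infty$. They have the required triangular form, and each nonzero entry of $U-I$ or $V-I$ equals $\pm\int_\R e^{(\gamma_j-\gamma_l)y}(QM)_{lj}\,dy$.
\end{proof}

Let $\phi_j$ be the solution corresponding to the $j$-th column of $\Phi$. Then $\phi_1,\phi_2$ span the same space as $f_1^+,f_2^+$, and $\phi_3,\phi_4$ the same space as $f_3^-,f_4^-$. Thus $f_1^+,f_2^+,f_3^-,f_4^-$ are independent, and $\psi_1=\phi_2/V_{22}$, $\psi_2=\phi_3$. In particular, $B$ has no poles in $\Sigma$, and
\begin{equation}\label{bU}
b_{11}=U_{12}/V_{22},\quad b_{12}=U_{13},\quad b_{21}=V_{42}/V_{22},\quad b_{22}=V_{43}.
\end{equation}
Similarly, \eqref{UV} gives $S=I+O(k^{-1})$ as $k\to+\infty$. The first equation in \eqref{rel} now yields
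\begin{equation}\label{jump}
b_{j2}(k)=\overline{b_{j1}(k)}\,\big(1+O(k^{-1})\big),\qquad k\to+\infty,\quad j=1,2.
\end{equation}

\medskip
{\bf 2.3.}
Below $\tilde H$ is a second operator \eqref{H} satisfying \eqref{SE}, and a tilde marks all objects related to it.

\begin{proposition}\label{SB}
If $\tilde S=S$ and $\tilde B=B$, then $\tilde v_0=v_0$ and $\tilde v_1=v_1$.
\end{proposition}

\begin{proof}
The substitution $k\mapsto ik$ preserves $\lambda$ and takes $(f_1^\pm,f_2^\pm,f_3^\pm,f_4^\pm)$ to $(f_3^\pm,f_1^\pm,f_4^\pm,f_2^\pm)$. For $k$ outside a discrete set consider the solutions $\psi_1(k)$, $\psi_2(k)$, $\psi_1(ik)$, $\psi_2(ik)$. By \eqref{psi}, only the last one contains $f_4^+$. Among the first three, only the third contains $f_1^-$. Among the first two, only the first contains $f_2^-$, and $\psi_2(k)\ne0$. So these four solutions form a basis. Their coordinates in both bases $\{f_j^+\}$ and $\{f_j^-\}$ are given by $S$ and $B$ at the points $k$, $ik$. Hence $\tilde T=T$.

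For $k\in\Sigma$ we have $T=UV^{-1}$. Such a triangular factorization is unique, so $\tilde U=U$. Therefore
\[
\tilde Y_+Y_+^{-1}=\tilde\Phi\Phi^{-1}=P\tilde MM^{-1}P^{-1}.
\]
The left-hand side is entire in $\lambda$ and real for real $\lambda$. The entries in the first row of the right-hand side are $\delta_{1l}+O(|k|^{-l})$. Since $k\in\Sigma$ covers all large $\lambda$ with $\Im\lambda\ge0$, Liouville's theorem shows that this row is $(1,0,0,0)$. Thus the two equations \eqref{eq} have the same solutions.

Put $d_j=v_j-\tilde v_j$. For every solution $u$, the function $d_1u'$ is locally absolutely continuous and $(d_1u')'=d_0u$. Hence $d_1$ is locally absolutely continuous and $d_1u''+d_1'u'-d_0u=0$. At every point the vectors $(u,u',u'')$ fill $\C^3$, so $d_1=d_0=0$.
\end{proof}

\section{Squares of Schr\"odinger operators}

{\bf 3.1.}
For $q=v_1/2$, let $g_\pm(x,k)$ be the solutions of $-g''+qg=k^2g$ which behave as $e^{\pm ikx}$ at $\pm\infty$ (see \cite{DT}). By \eqref{SE} they are entire in $k$, and the errors in their asymptotics are super-exponentially small. The scattering solutions of $L$ are
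\begin{equation}\label{phi}
\varphi_1=tg_+,\qquad\varphi_2=tg_-,\qquad t=2ik\,(g_+'g_--g_+g_-')^{-1}.
\end{equation}
If $H$ is a square, they solve \eqref{eq}. Then $\psi_l=\varphi_l$ and $B\equiv0$. We need a converse which is local in $x$.

\begin{lemma}\label{half}
Suppose that, for some $x_0\in\R$ and $n$,
\begin{equation}\label{hyp}
|b_{11}(k)e^{-(1+i)kx_0}|+|b_{12}(k)e^{-(1-i)kx_0}|\le C|k|^n(\arg k)^{-1/2},\qquad k\in\Sigma.
\end{equation}
Then $q=v_1/2$ and $q'$ are absolutely continuous and bounded on $[x_0,\infty)$, and
\[
v_0=q^2-q'',\qquad -f_+''(x,\gamma)+qf_+(x,\gamma)=-\gamma^2f_+(x,\gamma)\qquad\text{for }x>x_0.
\]
\end{lemma}

\begin{proof}
Consider the matrix $J(x,\lambda)=Y_+A^2Y_+^{-1}=F_+\Gamma^2F_+^{-1}$. It is entire in $\lambda$ and real for real $\lambda$. We have $\Gamma^2=k^2(I-2E)$ with $E=\diag(0,1,1,0)$. So, for $k\in\Sigma$,
\begin{equation}\label{J}
J=PM\big(\Gamma^2-2k^2e^{\Gamma x}Ne^{-\Gamma x}\big)M^{-1}P^{-1},\qquad N=U^{-1}EU-E.
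\end{equation}
Since $\phi_4=V_{44}f_4^-$ and $\phi_2,\phi_3$ do not contain $f_1^-$, we have $[\phi_2,\phi_4]=[\phi_3,\phi_4]=0$. In the basis $\{f_j^+\}$ these equalities read $U_{34}=iU_{12}$ and $U_{24}-U_{23}U_{34}=-iU_{13}$. Multiplying the matrices, we find that the only nonzero entries of $N$ are
\[
N_{12}=-U_{12},\quad N_{34}=iU_{12},\quad N_{13}=-U_{13},\quad N_{24}=-iU_{13}.
\]
Conjugation by $e^{\Gamma x}$ multiplies the first two by $e^{-(1+i)kx}$ and the last two by $e^{-(1-i)kx}$.

Fix $x>x_0$. Since $\Re(1\pm i)k\ge0$ in $\Sigma$, relations \eqref{bU} and \eqref{hyp} give $|J|\le C|\lambda|^{n'}|\arg\lambda|^{-1/2}$ for large $\lambda$ and some $n'$. The singularity is integrable over circles. By Cauchy's formula for the Taylor coefficients, $J$ is a polynomial in $\lambda$. On the ray $\arg k=\pi/8$ the term with $N$ in \eqref{J} is exponentially small, so that there
\[
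J_{1l}=(A^2)_{1l}+O(|k|^{2-l})=\delta_{3l}+O(|k|^{2-l}).
\]
Hence the first row of $J$ has the form $(-r(x),p(x),1,0)$ and does not depend on $\lambda$. Being entries of $J(x,0)$, the functions $r$, $p$ are locally absolutely continuous and bounded on $[x_0,\infty)$.

Put $f=f_+(\cdot,\gamma)$ and $z=\gamma^2\ne0$. Since $J{\bf f}=z{\bf f}$, we have $f''=(r+z)f-pf'$ for $x>x_0$. Differentiation gives $f^{[3]}=\alpha_0f+\alpha_1f'$, where
\[
\alpha_0=r'-p(r+z),\qquad\alpha_1=r+z-p'+p^2-v_1.
\]
This holds for the two independent solutions $f_+(\cdot,\pm\gamma)$ of the same second order equation. Therefore $\alpha_0,\alpha_1$ are locally absolutely continuous, and the equation $(f^{[3]})'=(z^2-v_0)f$ means that
\[
\alpha_0+\alpha_1'-p\alpha_1=0,\qquad\alpha_0'+(r+z)\alpha_1=z^2-v_0.
\]
The coefficient at $z$ in the first identity is $-2p$, so $p=0$. The second identity then gives $v_1=2r$ and $v_0=r^2-r''$. Thus $r=q$ and $q''\in L_1(x_0,\infty)$.
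\end{proof}

The reflection $x\mapsto-x$ interchanges $b_{11}$ with $b_{22}$, and $b_{12}$ with $b_{21}$. So there is a mirror statement on $(-\infty,x_0]$, with the left-hand side of \eqref{hyp} replaced by $|b_{22}e^{(1+i)kx_0}|+|b_{21}e^{(1-i)kx_0}|$.

\medskip
{\bf 3.2.}
If one entry of $B$ vanishes identically, then by \eqref{jump} so does its whole row. Lemma~\ref{half} or its mirror version then applies with every $x_0$. This proves the first of our results.

\begin{theorem}\label{sq}
Under assumption \eqref{SE} the following are equivalent: $H$ is a square; $B\equiv0$; at least one of the four functions $b_{jl}$ vanishes identically.
\end{theorem}

\begin{theorem}\label{rk2}
Let $H$, $\tilde H$ satisfy \eqref{SE} and let $\tilde B=B$. Suppose either that $\det B\not\equiv0$, or that $H$ is not a square and $\tilde s_{11}=s_{11}$. Then $\tilde v_0=v_0$ and $\tilde v_1=v_1$.
\end{theorem}

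\begin{proof}
In the first case \eqref{rel} determines $S(k)$ for all $k>0$ outside a discrete set. In the second case $b_{11}b_{12}\not\equiv0$ by Theorem~\ref{sq}. So \eqref{rel} with $j=1$ expresses $s_{12}$ and $s_{21}$ through $B$ and $s_{11}=s_{22}$. In both cases $\tilde S=S$, and Proposition~\ref{SB} applies.
\end{proof}

\section{Degenerate matrices $B$}

{\bf 4.1.}
Suppose that $H$ is not a square, so that no $b_{jl}$ vanishes identically. Let $\mathcal L$ be the union of the four rays $\arg\zeta=\pm\pi/4,\pm3\pi/4$, $|\zeta|\ge R_1$, where $R_1$ is large. For $|\zeta|>R_1$, $\zeta\notin\mathcal L$, we define a single function $\beta(\zeta)$ by
\[
\begin{aligned}
\beta((1-i)k)&=\beta_{12}(k),&\quad\beta((1+i)k)&=\beta_{11}(k),\\
\beta(-(1-i)k)&=\beta_{21}(k),&\beta(-(1+i)k)&=\beta_{22}(k),
\end{aligned}
\qquad0<\arg k<\pi/2.
\]
By \eqref{sym}, \eqref{UV} and \eqref{bU}, it is analytic up to the boundary in each of the four sectors, and
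\begin{equation}\label{beta}
|\beta(\zeta)|\le C|\zeta|^2\omega(|\Re\zeta|).
\end{equation}
Let $\theta(\zeta)$ be the angular distance from $\zeta$ to $\mathcal L$.

\begin{lemma}\label{W}
For large $|\zeta|$ we have $\beta=We^G$, where $W\not\equiv0$ is analytic in the exterior of a disc and
\[
e^{|G(\zeta)|}\le C\theta(\zeta)^{-1/2},\qquad|W(\zeta)|\le C|\zeta|^3\omega(|\Re\zeta|+1).
\]
\end{lemma}

\begin{proof}
On the ray $\zeta=(1+i)k$, $k>0$, the two boundary values of $\beta$ are $\beta_{11}(k)$ and $\beta_{12}(ik)=\overline{\beta_{12}(k)}$. On the other three rays they are, in the same way, $\beta_{21}$ and $\overline{\beta_{22}}$, $\beta_{22}$ and $\overline{\beta_{21}}$, $\beta_{12}$ and $\overline{\beta_{11}}$. By \eqref{jump}, the ratio of the boundary values is $e^{\rho(\zeta)}$, where $\rho$ is real analytic on $\mathcal L$ and $\rho=O(|\zeta|^{-1})$. Orienting $\mathcal L$ accordingly, put
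\[
G(\zeta)=\frac1{2\pi i}\int_{\mathcal L}\frac{\rho(\xi)\,d\xi}{\xi-\zeta}.
\]
By Plemelj's formula, $W=\beta e^{-G}$ is continuous across $\mathcal L$ and hence analytic for $|\zeta|>R_1$.

We split the integral into the parts $|\xi|<|\zeta|/2$, $|\xi|>2|\zeta|$ and the rest. This gives $|G(\zeta)|\le C|\zeta|^{-1}\log(|\zeta|/\theta(\zeta))$, and the first estimate follows. Together with \eqref{beta} it yields $|W|\le C|\zeta|^2\theta^{-1/2}\omega(|\Re\zeta|)$. Averaging over the unit disc centered at $\zeta$, we obtain the second estimate.
\end{proof}

\medskip
{\bf 4.2.}
In terms of $\beta$, the identity $\det B\equiv0$ reads
\begin{equation}\label{det}
\beta(\zeta)\beta(-\zeta)=\beta(i\zeta)\beta(-i\zeta).
\end{equation}
It transfers the bound \eqref{beta} from the imaginary axis to the real one.

\begin{proposition}\label{rk1}
Suppose that $H$ satisfies \eqref{G} and is not a square, and that $\det B\equiv0$. Then there is a point $x_0$ such that every operator satisfying \eqref{SE} and having the same matrix $B$ is a square with a point interaction at $x_0$. Moreover, $q''$ is integrable on both sides of $x_0$.
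\end{proposition}

\begin{proof}
Put $\Pi(\zeta)=W(\zeta)W(-\zeta)$ and $\zeta=\xi+i\eta$. By \eqref{G} we have $\omega(s)\le Ce^{s^2/(4a)}$, so that $|\Pi(\zeta)|\le C|\zeta|^6e^{\kappa\xi^2}$ for some $\kappa$. On the real axis, \eqref{beta} and \eqref{det} give $|\Pi(\zeta)|\le C|\zeta|^4$.

In the first quadrant, outside a fixed disc, consider $\zeta^{-6}\Pi(\zeta)e^{i\varepsilon\zeta^2}$ with $\varepsilon>0$. This function is bounded, by a constant independent of $\varepsilon$, on the real axis, on the boundary arc and in the region $2\varepsilon\eta\ge\kappa\xi$. The rest of the domain lies in an angle of opening less than $\pi/2$, and the function has order at most $2$. By the Phragm\'en--Lindel\"of principle the same bound holds there. We let $\varepsilon\to0$ and argue similarly in the other quadrants. It follows that $\Pi(\zeta)=O(|\zeta|^6)$.

Thus $\Pi\not\equiv0$ is meromorphic at infinity, and so $W$ has no zeros for large $|\zeta|$. Write $W=\zeta^ne^{h(\zeta)}$ with $h$ analytic. Since $\Re h\le C|\zeta|^2$, we have $h=h_2\zeta^2+x_0\zeta+O(1)$. Here $h_2=0$, because $\Pi$ is meromorphic at infinity. The number $x_0$ is real, because $W$ is polynomially bounded on the imaginary axis. Hence
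\[
|\beta(\zeta)e^{-x_0\zeta}|\le C|\zeta|^n\theta(\zeta)^{-1/2}.
\]
This contains both \eqref{hyp} and its mirror version, and it is a property of $B$ alone.

Take any operator with this matrix $B$. By Lemma~\ref{half} it is a square on each side of $x_0$. Denote jumps at $x_0$ by $\langle\cdot\rangle$. For a solution $u$ of \eqref{eq}, put $y=-u''+qu$ on each side. Then $u''=qu-y$ and $u^{[3]}=q'u-qu'-y'$. So the continuity of ${\bf u}$ at $x_0$ means that
\begin{equation}\label{match}
\langle u\rangle=\langle u'\rangle=0,\quad\langle y\rangle=\langle q\rangle u(x_0),\quad\langle y'\rangle=\langle q'\rangle u(x_0)-\langle q\rangle u'(x_0).
\end{equation}
Fix a large $k>0$. Since $\det B(k)=0$, some nonzero combination $u$ of $\psi_1,\psi_2$ contains neither $f_1^+$ nor $f_4^-$. By Lemma~\ref{half}, $y=k^2u$ on both sides, so that $\langle y\rangle=\langle y'\rangle=0$. If $\langle q\rangle\ne0$, then \eqref{match} gives $u(x_0)=u'(x_0)=0$ and $u=0$. Thus $q$ is continuous. Finally, $\langle q'\rangle\ne0$ because $B\not\equiv0$.
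\end{proof}

\medskip
{\bf 4.3.}
Degeneracy can also be excluded without \eqref{G}.

\begin{proposition}\label{sign}
Let \eqref{SE} hold, and let $e^{s|x|}v_1''\in L_1$ for all $s$. Suppose that $w=v_0+v_1''/2-v_1^2/4$ is not the zero function and changes sign finitely many times. Then $\det B\not\equiv0$.
\end{proposition}

\begin{proof}
We have $H=L^2+w$, and $w$ is integrable with every exponential weight. Let $\arg k=\pi/4$, $\varkappa=2\Im k\to\infty$. The kernel of
\[
R_0=(L^2-\lambda)^{-1}=(2k^2)^{-1}\big((L-k^2)^{-1}-(L+k^2)^{-1}\big)
\]
is uniformly $O(\varkappa^{-3})$. Hence $\||w|^{1/2}R_0|w|^{1/2}\|=O(\varkappa^{-3})$, and $\psi_2$ can be found by iteration from $\psi_2=\varphi_2-R_0w\psi_2$.

For $x>y$, the kernel of $(L+k^2)^{-1}$ is $(2k)^{-1}g_+(x,ik)\varphi_2(y,ik)$. Moreover, $\varphi_2(y,ik)=\overline{\varphi_2(y,k)}$ and $\varphi_2(y,k)=e^{-iky}(1+O(\varkappa^{-1}))$ uniformly in $y$. Therefore
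\[
4\beta_{12}=\int\overline{\varphi_2}\,w\,\psi_2\,dy=\int we^{\varkappa y}dy+O(\varkappa^{-1})\int|w|e^{\varkappa y}dy.
\]
There is a half-axis $(y_0,\infty)$ on which $w$ has constant sign and is not the zero function. As $\varkappa\to\infty$, it gives the main contribution to both integrals. Thus $8|\beta_{12}|\ge\int|w|e^{\varkappa y}dy$ for large $\varkappa$, and by reflection $8|\beta_{21}|\ge\int|w|e^{-\varkappa y}dy$. Since $w$ is not concentrated at one point, the product $\beta_{12}\beta_{21}$ grows at least exponentially. On the other hand, $\beta_{11}\beta_{22}=O(\varkappa^4)$ by \eqref{beta}.
\end{proof}

\section{Point interactions and the uniqueness theorem}

{\bf 5.1.}
Let $H$ be a square with a point interaction at $x_0=0$, and let $c=\langle q'\rangle$. Put
\[
j_\pm(k)=g_\pm(0,k),\qquad m(k)=\frac{g_+'(0,k)}{j_+(k)}-\frac{g_-'(0,k)}{j_-(k)},
\]
and let a hat denote the substitution $k\mapsto ik$. The function $e(x,k)=g_\pm(x,k)/(j_\pm m)$, $\pm x\ge0$, is continuous, and $e(0,k)=1/m$, $\langle e'\rangle=1$.

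We seek the scattering solutions in the form $\psi_l=\varphi_l+\tau_l(\hat e-e)$. The first three conditions \eqref{match} hold for every $\tau_l$. The last one reads $-2k^2\tau_l=c\big(\varphi_l(0)+\tau_l(1/\hat m-1/m)\big)$. Thus
\begin{equation}\label{D}
\tau_l=-c\,\varphi_l(0)\,m\hat m/\mathcal D,\qquad\mathcal D=2k^2m\hat m+c(m-\hat m).
\end{equation}
By \eqref{phi}, $\varphi_1(0)=2ik/(j_-m)$ and $\varphi_2(0)=2ik/(j_+m)$. It follows that
\begin{equation}\label{Bd}
B=-\frac{2ikc}{\mathcal D}\begin{pmatrix}1/\hat j_+\\1/\hat j_-\end{pmatrix}\big(1/j_-,\ 1/j_+\big),\qquad s_{11}=\frac{2ik}{j_+j_-m}-\frac{\tau_1}{j_+m}.
\end{equation}
In particular, $B$ has rank one outside a discrete set.

We recall some standard facts about $L$ (see \cite{DT}). The Wronskian identities
\[
g_\pm'(0,k)j_\pm(-k)-g_\pm'(0,-k)j_\pm(k)=\pm2ik
\]
show that $j_\pm$ have no real zeros, except possibly a simple zero at $k=0$. They also give
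\begin{equation}\label{mm}
m(k)-m(-k)=\frac{2ik}{j_+(k)j_+(-k)}+\frac{2ik}{j_-(k)j_-(-k)}.
\end{equation}
By self-adjointness, $j_\pm$ and $m$ do not vanish if $\Im k>0$ and $\Re k\neq0$. The function $-1/m$ is the Green function of $L$ at the origin, so $-1/m=\int(\mu-k^2)^{-1}d\nu(\mu)$ with a positive measure $\nu$. For $0<\arg k<\pi/2$ this yields
\[
\mathcal D=2k^2m\hat m\Big(1+c\int\frac{d\nu(\mu)}{\mu^2-\lambda}\Big).
\]
The last integral is non-real for non-real $\lambda$, and its derivative is positive for $\lambda<0$. Hence $\mathcal D$ has at most one zero in this quadrant. It is simple and corresponds to a negative $\lambda$.

Finally, $j_\pm=1+O(|k|^{-1})$ and $m=2ik+O(1)$ as $|k|\to\infty$, $\Im k\ge0$. Suppose that $q''$ is integrable on both half-axes. Two integrations by parts in the Riccati equation then give $g_\pm'/g_\pm=\pm ik\pm q/(2ik)+q'/(4k^2)+o(k^{-2})$ at $x=\pm0$. Therefore
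\begin{equation}\label{mas}
\frac{m(k)}{2ik}=1-\frac{q(0)}{2k^2}+\frac{c}{8ik^3}+o(k^{-3}),\qquad k\to+\infty.
\end{equation}

\medskip
{\bf 5.2.}
For these operators relation \eqref{rel} fixes $S$ only on one vector. We recover the missing information by analytic continuation.

\begin{proposition}\label{pt}
Let $H$ and $\tilde H$ be squares with point interactions at the same point, with $q''$, $\tilde q''$ integrable on both sides of it. If $\tilde B=B$, then $\tilde H=H$.
\end{proposition}

\begin{proof}
A common translation multiplies $b_{jl}$ and $\tilde b_{jl}$ by the same exponentials, so we may take $x_0=0$. By \eqref{Bd}, $4k^3b_{jl}\to c$ as $k\to+\infty$, whence $\tilde c=c$. Comparing the entries of \eqref{Bd}, we get
\begin{equation}\label{sig}
\sigma:=\tilde j_+/j_+=\tilde j_-/j_-,\qquad\sigma\hat\sigma\tilde{\mathcal D}=\mathcal D.
\end{equation}
Introduce the vectors
\[
{\bf a}(k)=(m,\ k^2m-c)^\top,\qquad\tilde{\bf a}(k)=\sigma\,(\tilde m,\ k^2\tilde m-c)^\top.
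\]
We have
\[
\det({\bf a}(k),{\bf a}(ik))=-\mathcal D(k),\qquad\det({\bf a}(k),{\bf a}(-k))=-c\,(m(k)-m(-k)).
\]
By \eqref{sig} and \eqref{mm}, these determinants do not change if ${\bf a}$ is replaced by $\tilde{\bf a}$.

Define a meromorphic $2\times2$ matrix $X(k)$ by $X{\bf a}(k)=\tilde{\bf a}(k)$ and $X{\bf a}(ik)=\tilde{\bf a}(ik)$. Then $\det X=1$. So $X{\bf a}(-k)$ and $\tilde{\bf a}(-k)$ have the same determinants with $\tilde{\bf a}(k)$ and with $\tilde{\bf a}(ik)$, and therefore they coincide. Hence $X(ik)=X(k)$, that is, $X$ is a meromorphic function of $\lambda\in\C$.

Let us find its poles. For $\lambda>0$ we compute $X$ from the vectors at $\pm k$, $k>0$. These vectors are finite and complex conjugate, and by \eqref{mm} they are independent. So $X$ is regular and real for $\lambda>0$.

As $k\to+0$, the functions $m$, $\sigma$ and $\sigma\tilde m=\tilde g_+'(0,k)/j_+-\tilde g_-'(0,k)/j_-$ are $O(k^{-1})$, while $|m(k)-m(-k)|^{-1}=O(k^{-1})$. Thus $X=O(k^{-3})$, which excludes a pole at $\lambda=0$.

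For $\lambda\notin[0,\infty)$ we use the vectors at $k$ and $ik$ with $0<\arg k<\pi/2$. They are finite, so a pole can come only from the zero of $\mathcal D$. Hence $(\lambda-\lambda_0)X$ is entire for some $\lambda_0<0$. The asymptotics of $j_\pm$ and $m$ give, in the closed quadrant,
\[
X=\diag(1,k^2)\big(I+O(|k|^{-1})\big)\diag(1,k^{-2}).
\]
Consequently $X$ is rational, $X_{12}=O(\lambda^{-1})$ and $X_{22}\to1$ at infinity.

Put $z=k^2$. The equality $\tilde{\bf a}=X{\bf a}$ is equivalent to
\begin{equation}\label{fin}
\sigma\tilde m=(X_{11}+zX_{12})m-cX_{12},\qquad\sigma=X_{22}-zX_{12}-c^{-1}\chi m,
\end{equation}
where
\[
\chi(z)=X_{21}+z(X_{22}-X_{11})-z^2X_{12}.
\]
Let $k\to+\infty$. The first equality in \eqref{fin} shows that $\Im(\sigma\tilde m/m)=O(k^{-5})$. Since $\tilde c=c$, formula \eqref{mas} shows that $\Im(m/\tilde m)=o(k^{-3})$. Both quotients are bounded, so $\Im\sigma=o(k^{-3})$. By the second equality in \eqref{fin}, $\Im\sigma=-c^{-1}\chi\Im m$, and $\Im m\sim2k$. Hence $\chi(z)=o(z^{-2})$. But $(z^2-\lambda_0)\chi(z)$ is a polynomial, and so $\chi\equiv0$.

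Now $\sigma=X_{22}-zX_{12}$ is a rational function of $z$ which tends to $1$ at infinity. Its only possible poles are the non-real points with $z^2=\lambda_0$. At these points we may take $\Im k>0$, and then $\sigma=\tilde j_+/j_+$ is finite. Thus $\sigma\equiv1$. Separating the even and odd parts in $z$ of $\sigma$ and $\chi$, we get $X_{12}=0$ and $X_{11}=X_{22}=1$.

So $\tilde j_\pm=j_\pm$, and $\tilde m=m$ by \eqref{fin}. Then $\tilde s_{11}=s_{11}$ by \eqref{D} and \eqref{Bd}. It remains to apply Theorem~\ref{rk2}.
\end{proof}

\medskip
{\bf 5.3.}
We can now collect the results.

\begin{theorem}\label{main}
Let $H$ and $\tilde H$ satisfy \eqref{SE}, and let $\tilde B(k)=B(k)$ on a bounded infinite subset of $(0,\infty)$.

$1^0$ If $H$ is a square, then $\tilde H$ is a square. All squares have the same matrix $B\equiv0$, so that in this case $B$ determines neither $H$ nor $S$.

$2^0$ If $H$ is not a square and satisfies \eqref{G} or the assumptions of Proposition~$\ref{sign}$, then $\tilde v_0=v_0$ and $\tilde v_1=v_1$. In particular, $\tilde S=S$.
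\end{theorem}

\begin{proof}
By meromorphy, $\tilde B\equiv B$. Part $1^0$ follows from Theorem~\ref{sq}, since the scattering matrix of a square is that of $L$. In part $2^0$, if $\det B\not\equiv0$, we apply Theorem~\ref{rk2}. By Proposition~\ref{sign} this covers the second alternative. If \eqref{G} holds and $\det B\equiv0$, we apply Propositions~\ref{rk1} and~\ref{pt}.
\end{proof}

Theorem~\ref{sq}, Proposition~\ref{rk1} and formula \eqref{Bd} also show exactly when relation \eqref{rel} can be solved for $S$.

\begin{corollary}
Under assumption \eqref{G}, the rank of $B(k)$ outside a discrete set is $0$ for squares, $1$ for squares with a point interaction, and $2$ for all other operators.
\end{corollary}

\begin{remark}
In Theorem~\ref{sq}, condition \eqref{SE} cannot be replaced by decay at a fixed exponential rate. For every $\varkappa>0$ there is a reflectionless operator with coefficients $O(e^{-\varkappa|x|})$ whose scattering solutions equal $e^{\pm ikx}(\mathrm{const}+O(e^{-\varkappa|x|}))$ at both ends; see \cite{LSSO} and \cite[Example~6.3]{AP}. Thus $B(k)=0$ for $0<k<\varkappa$. This operator has a negative eigenvalue, so it is not a square.
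\end{remark}

\begin{remark}
The following observation indicates why our method stops at \eqref{G}. To the first order in the coefficients, $4\beta(\zeta)=\int e^{\zeta x}(v_0+v_1''/2)\,dx$. The function $e^{-\zeta^4}$ satisfies \eqref{det}, and it is the transform of a function which decays super-exponentially but more slowly than any Gaussian. We have not constructed an actual operator with such a degenerate matrix $B$, and we do not know whether part $2^0$ of Theorem~\ref{main} holds under \eqref{SE} alone.
\end{remark}

\end{document}
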